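# A short proof of the Burgess bound for GL(2) × GL(1) over number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yang's bound $L(\frac12,\pi\otimes\chi)\ll C(\chi)^{3/8+\varepsilon}$, for every number field, every unitary Hecke character $\chi$, and $\pi$ cuspidal or Eisenstein. We bound one explicit automorphic form pointwise, using Cauchy–Schwarz and a count of matrices in a box. No trace formula, spectral decomposition or regularization is needed.

## 1. Introduction

Let $F$ be a number field, and let $C(\cdot)=C_{\rm fin}(\cdot)C_\infty(\cdot)$ denote the analytic conductor. The main theorem of Yang [Y1, Theorem A] is the following.

**Theorem 1.** *Let $\pi$ be a unitary cuspidal representation of $\mathrm{GL}_2(\mathbb A_F)$, or an isobaric sum $\eta_1\boxplus\eta_2$ of unitary Hecke characters. For every unitary Hecke character $\chi$,*
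$$L(\tfrac12,\pi\otimes\chi)\ll_{\pi,F,\varepsilon}C(\chi)^{3/8+\varepsilon}.$$

**Previous work.** Over $\mathbb Q$, in the conductor aspect, this is due to Burgess [Bu] for Eisenstein series, and to Bykovskiĭ [By] and Blomer–Harcos [BH1] for cusp forms. For prime conductor there is a short proof over $\mathbb Q$ [AHLS], and there are extensions to trace functions [FKM, Na]. Over number fields, the earlier exponent was $3/8+\vartheta/4$, where $\vartheta$ is a bound towards the Ramanujan conjecture [BH2, Ma, W1, W2]. Better exponents are known in special cases, for example [CI, PY, GLQ].

To my knowledge, the only proof of Theorem 1 in full is by Yang's regularized relative trace formula, which is used and refined in [Y2].

We prove a uniform statement. Put $\Pi=\pi\otimes\chi$ and
$$M=C_{\rm fin}(\pi),\qquad Q=C_{\rm fin}(\chi),\qquad R=Q\,C_\infty(\Pi)^{1/2}.$$
For $v\mid\infty$ write $L(s,\Pi_v)=\Gamma_v(s+\gamma_{1,v})\Gamma_v(s+\gamma_{2,v})$, so that $C(\Pi_v)=\prod_j(1+|\gamma_{j,v}|)^{[F_v:\mathbb R]}$.

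**Theorem 2.** *Let $\pi$ be unitary cuspidal or $1\boxplus1$. Suppose that $B^{-1}\le(1+|\gamma_{1,v}|)/(1+|\gamma_{2,v}|)\le B$ for all $v\mid\infty$. Then*
$$L(\tfrac12,\Pi)\ll_{F,B,\varepsilon}(MR)^\varepsilon\Big(M^{1/4}R^{3/8}+C(\mathrm{Ad}\,\pi)^{1/4}R^{1/4}\Big).$$

*Theorem 2 implies Theorem 1.* For fixed $\pi$ the hypothesis holds with $B=B(\pi)$, and $R\asymp_\pi C(\chi)$. This gives the cuspidal case. Taking $\pi=1\boxplus1$ gives $L(\frac12,\chi)\ll C(\chi)^{3/16+\varepsilon}$, which we apply to $\eta_1\chi$ and $\eta_2\chi$. ∎

**What is new.** The contribution is the proof, which uses no result of [Y1]. It is simpler in four ways.

1. We estimate a value of an automorphic form instead of a noncompact period. This removes the regularization, the continuation of both sides of a trace formula, and the separate analysis of three types of orbital integral.
2. One kernel bound, (3.1), holds at every relevant place. The resulting matrix count factors into two sums over boxes.
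3. The archimedean test function comes from an explicit bump function and the fundamental theorem of calculus. No operator calculus or stationary phase is used at infinity, and transversality reduces to one quadratic polynomial.
4. Eisenstein series need only one extra $L^2$ estimate, and no deformation away from the central point.

**The hybrid bound.** Under the same hypothesis, [Y1, Theorem B] states, up to $\varepsilon$-powers, the bound
$$M^{1/4}R^{3/8}g^{1/8}+M^{1/2}C_\infty(\pi)^{1/4}R^{1/4}g^{1/4},\qquad g=\gcd(C_{\rm fin}(\omega_\pi),Q).$$
For Eisenstein $\pi$ this follows from the $\mathrm{GL}_1$ bound above, since $C(\Pi)\le MR^2$. For cuspidal $\pi$ we have $C_{\rm fin}(\mathrm{Ad}\,\pi)\le M^2$. So Theorem 2 gives Yang's bound, without the factors $g$, whenever $C_\infty(\mathrm{Ad}\,\pi)\ll C_\infty(\pi)$.

That inequality holds, for example, if $C_\infty(\omega_\pi)$ is bounded, and it is used implicitly in the convexity estimate of [Y1, §7.1]. It can fail, as for $\pi_v=|\cdot|^{ir}\boxplus1$. In that case I claim the hybrid bound only with $C_\infty(\mathrm{Ad}\,\pi)$ in place of $C_\infty(\pi)$. This does not affect Theorem 1.

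**Borrowed ideas.** Amplification is from [DFI], and its pointwise form is from [IS]. For the link between sup-norms and subconvexity see [HS]. Unipotent translates go back to [Sa, Ve]. Raising the level to $MQ$, and the resulting character sum, come from [By, BH1], and our test function at finite places is a variant of Yang's. The archimedean construction is an elementary version of the localized vectors and volume bound of [NV, Ne].

## 2. Notation and standard facts

Let $\mathfrak m,\mathfrak q$ be the conductors of $\pi,\chi$, let $\mathfrak d$ be the different, and let $\lambda(\mathfrak a)$ be the coefficients of $L(s,\Pi)$. Write $M=\prod M_v$ and $R=\prod R_v$. Here $M_v=C(\pi_v)$ and $R_v=C(\chi_v)$ at finite places, while $M_v=1$ and $R_v=C(\Pi_v)^{1/2}$ at infinite places. Put
$$\mathcal C=2MR,\qquad Y_0=\big(\mathrm N(\mathfrak m+\mathfrak q)/M\big)^{1/2}.$$
Implied constants may depend on $F$, $B$ and fixed small parameters. We write $X\preccurlyeq X'$ if $X\ll_\varepsilon\mathcal C^\varepsilon X'$ for every $\varepsilon>0$. Thus $\prod_{v\mid\mathfrak{mq}}O(1)\preccurlyeq1$. An ideal is *good* if it is squarefree and prime to $\mathfrak{mq}$.

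Let $Z$ be the centre of $\mathrm{GL}_2$, let $G=\mathrm{PGL}_2$, and let $[G]=G(F)\backslash G(\mathbb A)$. Put $\mathsf a(y)=\left(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right)$ and $\mathsf n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. The absolute values $|\cdot|_v$ are normalized to satisfy the product formula. The groups $\mathcal O_v^\times$ and $G(\mathcal O_v)$ have volume one, and $\psi$ is the standard character of $\mathbb A/F$.

**(F1) Kirillov models** [JL, Ca, MV]. We realize $\Pi_v$ on functions on $F_v^\times$, with
$$\Pi_v(\mathsf n(x)\mathsf a(u))w(y)=\psi_v(xy)w(uy).$$
The norm of $L^2(F_v^\times)$ is invariant, and functions in $C_c^\infty(F_v^\times)$ are smooth vectors. There is an equivariant map $w\mapsto\varphi_w$ from smooth vectors to automorphic forms, with
$$\varphi_w(\mathsf a(y))=\text{constant term}+\sum_{\alpha\in F^\times}w(\alpha y).$$
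At a finite place, the newvector of $\pi_v$ gives the vector $w_v^\circ(y)=\chi_v(y)\lambda_\pi(y\mathfrak d_v)\mathrm N(y\mathfrak d_v)^{-1/2}$ of $\Pi_v$, supported on $\mathfrak d_v^{-1}$.

If $\pi_v,\chi_v$ have conductor exponents $r,m$, then that of $\Pi_v$ is at most $m+\max(r,m)$. Hence
$$C_{\rm fin}(\Pi)\le Q^2/Y_0^2.\tag{2.1}$$

**(F2) Rankin–Selberg theory.** For fixed $\sigma>1$,
$$\sum_{\mathfrak a}|\lambda(\mathfrak a)|^2\mathrm N\mathfrak a^{-\sigma}\preccurlyeq1,\qquad\sum_{\mathfrak a\text{ good}}|\lambda(\mathfrak a)|^4\mathrm N\mathfrak a^{-\sigma}\preccurlyeq1.\tag{2.2}$$
These series are dominated by the Rankin–Selberg squares of $\Pi$ and $1\boxplus\mathrm{Ad}\,\pi$; see [GJ1], [Li] and [HT, Lemma 3.2]. Note that $\mathrm{Ad}\,\pi=\mathrm{Ad}\,\Pi$ has conductor $\mathcal C^{O(1)}$. For cuspidal $\pi$ we also use the following.

* The convexity bound $L(s,\mathrm{Ad}\,\pi)\preccurlyeq C(\mathrm{Ad}\,\pi)^{1/4}|s|^{O(1)}$ for $\Re s\ge\frac12$.
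* The bounds $1\preccurlyeq L(1,\mathrm{Ad}\,\pi)\preccurlyeq1$; see [HL, Ba, Li], and [BH2, Ma] for number fields. Theorem 1 needs only $L(1,\mathrm{Ad}\,\pi)\neq0$.
* The resulting bound $\|\varphi_w\|_{L^2([G])}\preccurlyeq\prod_{v\mid\infty}\|w_v\|$, when each finite component of $w$ is a translate of $w_v^\circ$. This is the Rankin–Selberg norm formula [MV, §2.2].
* Satake parameters at $\mathfrak p$ have modulus at most $\mathrm N\mathfrak p^{\vartheta}$, for a fixed $\vartheta<\frac14$ [BB]. This is used only to control Euler factors.

**(F3) Weil's bound** [LN, Theorem 5.41]. Let $\chi$ be a character of $\mathbb F_q^\times$ of order $n>1$. If $P\in\mathbb F_q[x]$ has $k$ distinct roots in $\overline{\mathbb F}_q$ and is not a constant times an $n$-th power, then $|\sum_x\chi(P(x))|\le(k-1)q^{1/2}$.

**(F4) Boxes.** For an idele $z$ let $\mathcal B(z)=\{x\in F^\times:|x|_v\le|z|_v\text{ for all }v\}$. Then $\#\mathcal B(z)\ll|z|$. Indeed, the set is empty if $|z|<1$. Otherwise compactness of $\mathbb A^1/F^\times$ reduces the claim to counting points of a fixed lattice in a cube.

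For $\pi=1\boxplus1$ we also use the Maass–Selberg relation, stated in Lemma 6.

## 3. Local vectors and kernels

A *test function* is a bounded measurable function $f$ on $\mathrm{GL}_2$, compactly supported modulo $Z$, which transforms by the inverse of the central character of $\Pi$. Its *kernel* is
$$k(g)=\int_Gf(gh)\overline{f(h)}\,dh.$$
For finite $v$, let $\Omega_v$ be the group of matrices in $\mathrm{GL}_2(\mathcal O_v)$ with lower left entry in $\mathfrak m\mathcal O_v$. For $v\mid\infty$, let $\Omega_v$ be a fixed compact neighbourhood of $1$ in $\mathrm{GL}_2(F_v)$. Put
$$\Delta_v(x,x')=\max\big(|x|_v,|x'|_v,R_v^{-1/2}\big)^{-1}.$$

**Proposition 3.** *For each $v\mid\mathfrak{mq}\infty$ there is a vector $W_v=\sum_i\Pi_v(f_{v,i})w_{v,i}$ with the following properties. The sum has one term if $v$ is finite, and at most $64$ terms otherwise.*

*(a) If $v\mid\infty$, then $W_v$ is smooth and supported in $|y|_v\asymp R_v$, with $0\le W_v\ll1$ and $\int W_v\,d^\times y\asymp1$. If $v\mid\mathfrak q$, then $W_v$ is a constant of modulus one times the indicator of $\{y:y\mathfrak{dq}\mathcal O_v=\mathcal O_v\}$. Otherwise $W_v=w_v^\circ$.*

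*(b) If $v\mid\infty$, then $\|w_{v,i}\|\ll1$ and $\|Xw_{v,i}\|\ll_XR_v$ for $X\in\mathfrak{gl}_2(F_v)$. If $v$ is finite, then $w_{v,i}=\Pi_v(\mathsf a(u))w_v^\circ$ with $|u|_v=R_v^{-1}$.*

*(c) Each test function $f_{v,i}$ and its kernel $k$ are supported in $Z\Omega_v$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Omega_v$,*
$$k(g)\ll M_vR_v^{1/2}\,\Delta_v(a,d)\,\Delta_v(b,c).\tag{3.1}$$

### 3.1. Finite places

We drop the index $v$ from $\mathcal O,\Pi,\chi,\psi$ and $|\cdot|$. Let $\mathfrak p=(\varpi)$ have norm $q$, and write $M_v=q^r$ and $R_v=q^m$. The vector $w=\Pi(\mathsf a(\varpi^m))w^\circ$ transforms under
$$J=\left\{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{GL}_2(\mathcal O):b\in\mathfrak p^m,\ c\in\mathfrak p^r\right\}$$
by the character $\theta(g)=\chi(\det g)\omega_\pi(d)$. The index of $J$ is $(1+q^{-1})q^{r+m}$. Let $e_J$ be the test function supported on $ZJ$ and equal to $\mathrm{vol}(J)^{-1}\overline\theta$ on $J$.

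If $m=0$, take $f=e_J$. Then $k=e_J$, and all claims are clear. If $m\ge1$, take
$$f(g)=q^{-m/2}\sum_{x\in(\mathcal O/\mathfrak p^m)^\times}\chi(x)\,e_J(\mathsf n(-x)g).$$
Then $W_v(y)=w^\circ(\varpi^my)\,q^{-m/2}\sum_x\chi(x)\psi(xy)$, and (a) is the evaluation of a Gauss sum. The kernel is
$$k(g)=q^{-m}\sum_{x,x'}\chi(x'/x)\,e_J\big(\mathsf n(-x')g\,\mathsf n(x)\big).$$
For $g\in\Omega_v$, the matrix $\mathsf n(-x')g\,\mathsf n(x)$ lies in $J$ exactly when $ax+b\equiv x'(cx+d)\pmod{\mathfrak p^m}$. Its lower right entry $cx+d$ is then a unit. The value $\omega_\pi(cx+d)$ does not depend on $x$, because $c\in\mathfrak p^r$ and the conductor of $\omega_\pi$ divides $\mathfrak p^r$. Hence $|k(g)|\le2q^r|S|$, where
$$S=\sum_x\chi(\rho(x)),\qquad\rho(x)=\frac{ax+b}{x(cx+d)}.$$
The sum is over those $x\bmod\mathfrak p^m$ for which $U(x)=x(ax+b)(cx+d)$ is a unit.

One of $\max(|a|,|d|)$ and $\max(|b|,|c|)$ equals $1$. So (3.1) follows from the trivial bound $|S|\le q^m$ and the next lemma.

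**Lemma 4.** *For $g\in\mathrm{GL}_2(\mathcal O)$ we have $S\ll q^{m/2}\max(|a|,|d|)^{-1}\max(|b|,|c|)^{-1}$.*

*Proof.* Let $m=1$. If $g$ is diagonal or antidiagonal modulo $\mathfrak p$, the trivial bound suffices. Otherwise one of $g^{-1}0$ and $g^{-1}\infty$ lies outside $\{0,\infty\}$ modulo $\mathfrak p$, and is a simple zero or pole of $\rho$. Apply (F3) to $(ax+b)(x(cx+d))^{n-1}$, where $n$ is the order of $\chi$ on units.

Let $m\ge2$ and $\max(|b|,|c|)=q^{-e}$. We show that $S\ll q^{m/2+e}$, and may assume $e<m/2$. Put $j=\lfloor(m-e)/2\rfloor\ge1$ and $P(x)=cx(ax+b)+b(cx+d)$. For $h\in\mathfrak p$,
$$\frac{\rho(x+h)}{\rho(x)}=1-h\,\frac{P(x)+hc(ax+b)}{(x+h)(ax+b)(cx+ch+d)}.\tag{3.2}$$
For $h\in\mathfrak p^{m-e-j}$ this is $1-hP(x)/U(x)$ modulo $\mathfrak p^m$, and its value under $\chi$ is an additive character of $h$. Averaging over these shifts restricts $S$ to the $x$ with $P(x)\in\mathfrak p^{e+j}$.

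The two terms of $P(x)$ have absolute values $|c|$ and $|b|$. So if such an $x$ exists, then $|c|=|b|=q^{-e}$. Since
$$P(x+h)-P(x)=ch\big(2(ax+b)+ah\big),$$
any other solution $x+h$ has $h(2(ax+b)+ah)\in\mathfrak p^j$. For odd $q$, the solutions therefore form at most two classes modulo $\mathfrak p^j$. For even $q$ they form $O(1)$ classes, because $h\in2\mathfrak p$ forces $2h\in\mathfrak p^j$. Thus
$$S\ll q^{m-j}=q^{\lceil(m+e)/2\rceil}.$$

This suffices unless $e=0$, $m=2j+1$ and $q$ is odd. In that case $c$ is a unit. With $h=\varpi^jz$, (3.2) becomes $1+\varpi^{m-1}(A_1z+A_2z^2)$ modulo $\mathfrak p^m$, where $A_2$ is a unit. Each class then contributes $q^j$ times a quadratic Gauss sum of modulus $q^{1/2}$. ∎

### 3.2. Infinite places

Here $|\cdot|$ is the usual absolute value on $\mathbb C$. Define $t\ge1$ by $R_v=t^{[F_v:\mathbb R]}$. By hypothesis $1+|\gamma_{j,v}|\asymp t$ for $j=1,2$.

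**The Lie algebra action.** We have $\mathfrak{gl}_2(F_v)\otimes_{\mathbb R}\mathbb C=\bigoplus_\iota\mathfrak{gl}_2(\mathbb C)$, where $\iota$ runs over the continuous embeddings $F_v\to\mathbb C$. Fix $\iota$, and identify elements of $F_v$ with their images. Let $\mathsf E,\mathsf H,\mathsf F$ be the operators given by the matrix units $E_{12},E_{11},E_{21}$ of this summand. Then
$$\mathsf E=2\pi iy,\qquad\mathsf H=y\,\partial_y,\qquad\mathsf{EF}=-(\mathsf H-\tfrac12-\mu_1)(\mathsf H-\tfrac12-\mu_2).$$
The last equation is the Casimir relation, and $(\mu_1,\mu_2)$ is the infinitesimal character at $\iota$.

There are $\alpha,\beta\in F_v$ with $\alpha\ll1$ and $|\beta|\asymp1$ such that, for each $\iota$,
$$\mu_1+\mu_2=i\alpha t+O(1),\qquad\mu_1\mu_2=\beta t^2+O(t).$$
For bounded $t$, take $\alpha=0$ and $\beta=1$. For large $t$, use the classification of the generic unitary dual. We have $|\mu_j|=|\gamma_{j,v}|+O(1)\asymp t$. If $\Pi_v$ is tempered, the numbers $-i\mu_j$ are, for each $\iota$, the roots of the image of a single quadratic polynomial over $F_v$. Complementary series parameters are within $O(1)$ of tempered ones.

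Put $\xi=\left(\begin{smallmatrix}-\alpha&\beta\\1&0\end{smallmatrix}\right)$, which corresponds to $\mathsf F+\beta\mathsf E-\alpha\mathsf H$. The Casimir relation gives
$$\mathsf F+\beta\mathsf E-\alpha\mathsf H-2i\beta t=\mathsf E^{-1}\Big(\beta(\mathsf E-it)^2-\alpha(\mathsf E-it)\mathsf H-\mathsf H^2+O(1)\mathsf H+O(t)\Big),\tag{3.3}$$
where the $O$-terms are constants.

**Bumps.** Substitute $2\pi y=t+\sqrt t\,x$. A *bump* is a vector $R_v^{1/4}w_0(x)$, where $w_0$ is smooth and supported in $|x|\le\frac12$, and $w_0$ and each of its derivatives are $O(1)$. Bumps have norm $O(1)$, since $d^\times y\asymp R_v^{-1/2}dx$ on their support.

We have $\mathsf E-it=i\sqrt t\,x$ and $\mathsf H=(\sqrt t+x)\partial_x$. So $\mathsf H/\sqrt t$, $(\mathsf E-it)/\sqrt t$ and the operator (3.3) all map bumps to bumps. Now sum over $\iota$. For bounded $z\in F_v$, each of
$$X=zE_{11}/\sqrt t,\qquad X=zE_{12}/\sqrt t,\qquad X=z\xi\tag{3.4}$$
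acts as $i\tau_X+D_X$, where $\tau_X$ is real and $D_X$ preserves bumps. The centre of the Lie algebra acts by scalars of size $O(t)$. Hence bumps satisfy (b).

**The test functions.** Integrating the derivative of $(s-1)e^{-is\tau_X}\Pi_v(\exp sX)w$ gives the exact identity
$$w=\int_0^1e^{-is\tau_X}\,\Pi_v(\exp sX)\big(w+(s-1)D_Xw\big)\,ds.\tag{3.5}$$
Let $w$ be the bump given by a fixed nonzero $w_0\ge0$, and fix a small $\delta>0$. Apply (3.5) successively for the three elements (3.4), each time to the bumps produced by the previous step. Use $z=\delta/8$, and also $z=i\delta/8$ if $v$ is complex. We obtain
$$w=\sum_i\int_{|z_1|,|z_2|,|z_3|\le\delta/4}p_i(z_1,z_2,z_3)\,\Pi_v\big(\mathsf a(e^{z_1/\sqrt t})\,\mathsf n(z_2/\sqrt t)\exp(z_3\xi)\big)w_i\;dz_1dz_2dz_3,$$
with at most $2^6$ bumps $w_i$, and with $p_i\ll1$. Define
$$W_v=R_v^{1/4}\int_{|u-1|\le\delta/4}\Pi_v(\mathsf a(u))w\;d^\times u.$$
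This satisfies (a), because $w\ge0$ and $\int w\,d^\times y\asymp R_v^{-1/4}$.

The elements $E_{11},E_{12},\xi$ form a basis of $\mathfrak{pgl}_2(F_v)$. So $(u,x,z)\mapsto\mathsf a(u)\mathsf n(x)\exp(z\xi)$ is a chart for $G(F_v)$ near $1$, with Jacobian $\asymp1$, uniformly in $\alpha,\beta$. Combining the last two displays gives $W_v=\sum_i\Pi_v(f_i)w_i$, where $|f_i|\ll R_v^{3/4}1_{Z\mathcal U}$ and
$$\mathcal U=\{\mathsf a(u)\mathsf n(x)\exp(z\xi):|u-1|\le\delta,\ |x|\le\delta t^{-1/2},\ |z|\le\delta\}.$$

**The kernel.** We have $k(g)\ll R_v^{3/2}\,\mathrm{vol}\{h\in\mathcal U:gh\in Z\mathcal U\}$. If this set is nonempty, we may rescale $g$ so that $g=1+O(\delta)$. For $h\in\mathcal U$ with first coordinate $u$,
$$h\xi h^{-1}=\xi_u+O(t^{-1/2}),\qquad\xi_u=\begin{pmatrix}-\alpha&\beta u\\u^{-1}&0\end{pmatrix}.$$
If also $gh\in Z\mathcal U$, the lower right entry of $g\xi_ug^{-1}$ is therefore $O(t^{-1/2})$. Explicitly,
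$$P(u):=\beta ac\,u^2+\alpha bc\,u-bd\ll t^{-1/2}.$$
This forces $|b|\ll|c|+t^{-1/2}$. Moreover,
$$P(u)-P(u')=c(u-u')\big(\beta a(u+u')+\alpha b\big),$$
and the last factor has modulus $\asymp1$ when $\delta$ is small. So the possible $u$ lie in a set of diameter $\ll t^{-1/2}/\max(|b|,|c|,t^{-1/2})$, and hence of measure $\ll R_v^{-1/2}\Delta_v(b,c)$. The coordinates $x,z$ contribute a volume $\ll R_v^{-1/2}$.

Thus $k(g)\ll R_v^{1/2}\Delta_v(b,c)$. Since $\Delta_v(a,d)\asymp1$, this proves (3.1) and completes Proposition 3. ∎

## 4. Reduction to a pointwise bound

Put $W_v=w_v^\circ$ for $v\nmid\mathfrak{mq}\infty$. Let $W=\otimes_vW_v$ and $\phi=\varphi_W$.

At an infinite place, $W_v=\mathsf E(\mathsf E^{-1}W_v)$ with $\mathsf E^{-1}W_v\in C_c^\infty(F_v^\times)$. A constant term evaluated at $\mathsf a(y)\mathsf n(x)$ does not depend on $x$. So the constant term of $\phi$ vanishes at $\mathsf a(y)$, and
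$$\phi(\mathsf a(y))=\sum_{\alpha\in F^\times}W(\alpha y).$$

Write $Y=|y|$. In a nonzero term, the ideal $\mathfrak a=\alpha y_{\rm fin}\mathfrak{dq}$ is integral and prime to $\mathfrak q$, and $\mathrm N\mathfrak a\asymp R/Y$. The term is $\ll|\lambda(\mathfrak a)|\mathrm N\mathfrak a^{-1/2}$. Each $\mathfrak a$ arises $O(1)$ times, because there are only $O(1)$ units of bounded size. So $\phi(\mathsf a(y))=0$ unless $Y\ll R$, and (2.2) gives the trivial bound
$$\phi(\mathsf a(y))\preccurlyeq(R/Y)^{1/2+\varepsilon}.\tag{4.1}$$

**Lemma 5.** *For fixed $\eta>0$,*
$$L(\tfrac12,\Pi)\preccurlyeq1+\sup_{|y|\ge Y_0\mathcal C^{-\eta}}|\phi(\mathsf a(y))|.$$

*Proof.* This is an approximate functional equation. Let
$$\mathcal Z(s)=\prod_{v\mid\infty}\int W_v(y)(|y|_v/R_v)^s\,d^\times y.$$
This function is entire, real on $\mathbb R$ and uniformly bounded in vertical strips, and $\mathcal Z(0)\asymp1$. Unfolding gives, for $\Re s=2$,
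$$\int_{F^\times\backslash\mathbb A^\times}\phi(\mathsf a(y))|y|^s\,d^\times y=\kappa\,(R\,\mathrm N\mathfrak d)^s\mathcal Z(s)\frac{L(\frac12+s,\Pi)}{L_{\mathfrak q}(\frac12+s)}.\tag{4.2}$$
Here $|\kappa|=1$, and $L_{\mathfrak q}$ is the product of the Euler factors at primes dividing $\mathfrak q$.

Let $\Lambda(s)=(\mathrm N\mathfrak d^2\,C_{\rm fin}(\Pi))^{s/2}L_\infty(s)L(s,\Pi)$. It is entire unless $\pi=1\boxplus1$ and $\chi=|\cdot|^{i\nu}$. In that case put $p(s)=(1-4(s+i\nu)^2)^2/(1+4\nu^2)^2$, and otherwise put $p=1$. In both cases $p(0)=1$ and $p(s)\ll(1+|s|)^4$. The function
$$\Xi(s)=\Lambda(\tfrac12+s)\,\mathcal Z(s)\mathcal Z(-s)\,p(s)e^{s^2}$$
is entire, and $\Xi(-s)$ is the root number times $\overline{\Xi(\bar s)}$. By Cauchy's theorem, $|\Xi(0)|\le2\,|\frac1{2\pi i}\int_{(2)}\Xi(s)\,ds/s|$. Inserting (4.2), we get
$$L(\tfrac12,\Pi)\ll\int_{F^\times\backslash\mathbb A^\times}|\phi(\mathsf a(y))\,V(|y|)|\,d^\times y,$$
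where
$$V(Y)=\int_{(2)}\Big(\frac{YC_{\rm fin}(\Pi)^{1/2}}R\Big)^s\,\frac{L_\infty(\frac12+s)}{L_\infty(\frac12)}\,L_{\mathfrak q}(\tfrac12+s)\,\mathcal Z(-s)p(s)e^{s^2}\frac{ds}s.$$

Move the contour to any fixed $\Re s=\sigma>0$. There $L_{\mathfrak q}(\frac12+s)\preccurlyeq1$, and the ratio of gamma factors is $\ll(R/Q)^\sigma e^{O(|s|)}$ by Stirling's formula. With (2.1) this gives $V(Y)\preccurlyeq(Y/Y_0)^\sigma$.

For $Y<Y_0\mathcal C^{-\eta}$, take $\sigma$ large and use (4.1). This range contributes $O(1)$. For $Y_0\mathcal C^{-\eta}\le Y\ll R$, take $\sigma$ small. ∎

## 5. Amplification

By Proposition 3, $\phi$ is a sum of $O(1)$ forms $\Pi(f)\varphi_w$. Here $f=\otimes_{v\mid\mathfrak{mq}\infty}f_{v,i_v}$, and $w$ has components $w_{v,i_v}$ at these places and $w_v^\circ$ elsewhere. Fix one such pair $(f,w)$.

Let $\mathrm{ht}(g)=\max_{0\ne x\in F^2}|\det g|/\|xg\|^2$ be the usual height on $[G]$, where $\|\cdot\|$ is the standard adelic norm on row vectors.

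**Lemma 6.** *If $2\le X\le\mathcal C^{O(1)}$, then $\int_{\mathrm{ht}\le X}|\varphi_w|^2\preccurlyeq1$.*

*Proof.* For cuspidal $\pi$ this follows from (F2) and Proposition 3(b).

Let $\pi=1\boxplus1$. The twist by $\chi\circ\det$ does not change $|\varphi_w|$, and the translation at finite places changes heights by a factor at most $Q$. So we may take $w\in\pi$, spherical at all finite places.

The form is then $\partial_sE(\Phi_s)|_{s=0}$, where $\Phi_s$ is a flat section of the representation induced from $|\cdot|^s\otimes|\cdot|^{-s}$. (The Eisenstein series itself vanishes at $s=0$.) By uniqueness of the invariant norm, $\|\Phi\|$ is a constant multiple of $\prod_{v\mid\infty}\|w_v\|$.

Decompose $\Phi=\sum\Phi^{\mathbf k}$ into types $\mathbf k=(k_v)_{v\mid\infty}$. These are the weight $2k_v$ of $\mathrm{SO}(2)$, or the representation of $\mathrm{SU}(2)$ of dimension $2k_v+1$. Distinct types are orthogonal on $\{\mathrm{ht}\le X\}$. On type $\mathbf k$, the intertwining operator is the scalar
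$$c(s)=\frac{\Lambda_F(2s)}{\Lambda_F(1+2s)}\prod_{v\text{ real}}\prod_{j=1}^{|k_v|}\frac{2j-1-2s}{2j-1+2s}\prod_{v\text{ complex}}\prod_{j=1}^{k_v}\frac{j-2s}{j+2s},$$
where $\Lambda_F$ is the completed Dedekind zeta function. For small real $t$, write $c(it)X^{-2it}=-e^{-i\Theta(t)}$ with $\Theta(t)=\Theta_1t+\Theta_3t^3+\cdots$. The formula for $c$ shows that $\Theta_1\ll\log(X+|\mathbf k|)$ and $\Theta_3\ll1$.

The Maass–Selberg relation [GJ2] for the Eisenstein series truncated at height $X$ reads
$$\|E^X(\Phi^{\mathbf k}_{it})\|^2=c_F\|\Phi^{\mathbf k}\|^2\Big(\Theta'(t)-\frac{\sin\Theta(t)}t\Big).$$
The bracket is $(2\Theta_3+\Theta_1^3/6)t^2+\cdots$. Divide by $t^2$, let $t\to0$, and sum over $\mathbf k$. This gives
$$\int_{\mathrm{ht}\le X}|\varphi_w|^2\ll\sum_{\mathbf k}\log^3(X+|\mathbf k|)\,\|\Phi^{\mathbf k}\|^2.$$
By Proposition 3(b), $\sum\|\Phi^{\mathbf k}\|^2\ll1$ and $\sum|\mathbf k|^2\|\Phi^{\mathbf k}\|^2\ll R^2$. Splitting the sum at $|\mathbf k|=R$ proves the lemma. ∎

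Fix a small $\eta>0$ and set
$$L=\mathcal C^\eta\max\big(M^{1/2}R^{1/4},\,C(\mathrm{Ad}\,\pi)^{1/2}\big).\tag{5.1}$$
Let $\mathcal L$ be the set of good ideals of norm at most $L$.

**Lemma 7.** *We have $A:=\sum_{\mathfrak l\in\mathcal L}|\lambda(\mathfrak l)|\succcurlyeq L$.*

*Proof.* Since $A\ge1$, we may assume that $\mathcal C$ is large. For cuspidal $\pi$, write
$$\sum_{\mathfrak l\text{ good}}|\lambda(\mathfrak l)|^2\mathrm N\mathfrak l^{-s}=\zeta_F(s)L(s,\mathrm{Ad}\,\pi)H(s).$$
For $\Re s=\sigma>\frac12$, the Euler factors of $H$ are $O(1)$ at $\mathfrak p\mid\mathfrak{mq}$, and $1+O((1+|\lambda(\mathfrak p)|^4)\mathrm N\mathfrak p^{-2\sigma})$ elsewhere. By (2.2), $H$ is holomorphic there, and $H(s)\preccurlyeq1$ for fixed $\sigma$. At $s=1$ every factor is $\gg1$, and those at $\mathfrak p\nmid\mathfrak{mq}$ are $1+O(\mathrm N\mathfrak p^{4\vartheta-2})$. So $H(1)\succcurlyeq1$.

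Insert a fixed smooth nonnegative weight supported in $L/2\le\mathrm N\mathfrak l\le L$, and shift its Mellin integral to $\Re s=\frac12+\varepsilon$. The residue is $\succcurlyeq L$. By convexity, the remaining integral is $\preccurlyeq L^{1/2}C(\mathrm{Ad}\,\pi)^{1/4}\le L\mathcal C^{-\eta/2}$. Hence $\sum_{\mathcal L}|\lambda|^2\succcurlyeq L$. Hölder's inequality and (2.2) give
$$A\ge\Big(\sum_{\mathcal L}|\lambda|^2\Big)^{3/2}\Big(\sum_{\mathcal L}|\lambda|^4\Big)^{-1/2}\succcurlyeq L.$$

For $\pi=1\boxplus1$ we have $|\lambda(\mathfrak l)|\ge1$. The same contour shift for $\sum_{\mathfrak l\text{ good}}\mathrm N\mathfrak l^{-s}$ gives $\#\mathcal L\succcurlyeq L$. ∎

Consider the places $v\nmid\mathfrak{mq}\infty$. Say that $g$ has *type* $\mathfrak n$ if, at these places, it is a scalar times a primitive integral matrix whose determinant generates $\mathfrak n$. Let $T_{\mathfrak l}$ be the Hecke test function with eigenvalue $\lambda(\mathfrak l)$. It has modulus $\mathrm N\mathfrak l^{-1/2}$ on type $\mathfrak l$ and vanishes elsewhere. Put
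$$\mathcal A=\sum_{\mathfrak l\in\mathcal L}x_{\mathfrak l}T_{\mathfrak l},\qquad|x_{\mathfrak l}|=1,\quad x_{\mathfrak l}\lambda(\mathfrak l)=|\lambda(\mathfrak l)|.$$

The Hecke relation is $|T_{\mathfrak p}|*|T_{\mathfrak p}|=(1+\mathrm N\mathfrak p^{-1})1_{\text{type }(1)}+\mathrm N\mathfrak p^{-1}1_{\text{type }\mathfrak p^2}$. So a pair $\mathfrak l,\mathfrak l'$ contributes to the kernel $k_{\mathcal A}$ on type $\mathfrak n$ only if $\mathfrak l=\mathfrak e\mathfrak n_1$ and $\mathfrak l'=\mathfrak e\mathfrak n_2$ with $\mathfrak n_1\mathfrak n_2=\mathfrak n$. It then contributes $\preccurlyeq\mathrm N\mathfrak n^{-1/2}$, and $\mathrm N\mathfrak e\le L\,\mathrm N\mathfrak n^{-1/2}$. Therefore, on type $\mathfrak n$,
$$k_{\mathcal A}\preccurlyeq L/\mathrm N\mathfrak n,\qquad\text{and }k_{\mathcal A}=0\text{ unless }\mathrm N\mathfrak n\le L^2.\tag{5.2}$$

Let $\mathbf f=f\otimes\mathcal A$, and let $K$ be its kernel, which is the product of the local kernels and $k_{\mathcal A}$. Suppose that $Y+Y^{-1}\le\mathcal C^{O(1)}$. Then
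$$A\cdot(\Pi(f)\varphi_w)(\mathsf a(y))=\int_{[G]}\varphi_w(h)\sum_{\gamma\in G(F)}\mathbf f(\mathsf a(y)^{-1}\gamma h)\,dh.$$
The inner sum is supported in $\mathrm{ht}(h)\ll L(Y+Y^{-1})$. Apply Cauchy–Schwarz, unfold the square of the inner sum, and use Lemmas 6 and 7. We obtain
$$L^2\,|(\Pi(f)\varphi_w)(\mathsf a(y))|^2\preccurlyeq\sum_{\gamma\in G(F)}|K(\mathsf a(y)^{-1}\gamma\,\mathsf a(y))|.\tag{5.3}$$

## 6. Counting matrices

**Lemma 8.** *The right side of (5.3) is*
$$\preccurlyeq LMR+L^2MR^{1/2}(Y+Y_0^2/Y)+L^3R^{1/2}.$$

*Proof.* Put $\Delta(x,x')=\prod_v\Delta_v(x_v,x_v')$ and $\Delta(x)=\Delta(x,0)$. Then $\Delta(x,x')\le\min(\Delta(x),\Delta(x'))$ and $\Delta(0)=R^{1/2}$. For every idele $z$,
$$\sum_{x\in\mathcal B(z)}\Delta(x/z)\preccurlyeq|z|.\tag{6.1}$$
To see this, attach to $x$ an idele $u$ with $|u|_v=\max(|x/z|_v,R_v^{-1})$, rounded up to a power of $2$ at infinite places. There are $\preccurlyeq1$ possibilities for $(|u|_v)_v$. Also $x\in\mathcal B(uz)$ and $\Delta(x/z)\ll|u|^{-1}$. So (6.1) follows from (F4).

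Let $\mathbf m$ be a finite idele generating $\mathfrak m$. On $\mathcal O_v$ we have $1\le\Delta_v\le R_v$. So if all $|x|_v\le1$, then
$$\Delta(\mathbf mx)\le\Delta(x)\prod_{v<\infty}\min(M_v,R_v)=MY_0^2\,\Delta(x).\tag{6.2}$$

Now let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ contribute to (5.3), and put
$$g=\mathsf a(y)^{-1}\gamma\,\mathsf a(y)=\begin{pmatrix}a&b/y\\cy&d\end{pmatrix}.$$
Its type $\mathfrak n$ satisfies $D\le\mathrm N\mathfrak n^{1/2}<2D$ for some power of two $D$ with $1\le D\le L$. There is an idele $z$ such that $g/z$ lies in $\Omega_v$ for $v\mid\mathfrak{mq}\infty$, and is primitive integral elsewhere. The product formula for $\det\gamma$ gives $|z|\asymp D$.

Rescaling $\gamma$ multiplies $z$ by an element of $F^\times$. By compactness of $\mathbb A^1/F^\times$, we may therefore take $z$ from a set of $O(1)$ ideles for each $D$, at the cost of bounded factors at infinity. After enlarging $z$ at infinity by a constant factor, we have
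$$a,d\in\mathcal B(z)\cup\{0\},\qquad b\in\mathcal B(zy)\cup\{0\},\qquad c\in\mathcal B(z\mathbf m/y)\cup\{0\}.$$
By (3.1) and (5.2),
$$K(g)\preccurlyeq\frac L{D^2}\,MR^{1/2}\,\Delta\Big(\frac az,\frac dz\Big)\,\Delta\Big(\frac b{zy},\frac{cy}z\Big).$$

By (6.1) and (F4), the sum of the first $\Delta$ over $(a,d)\neq(0,0)$ is $\preccurlyeq D^2$. Using also (6.2), the sum of the second $\Delta$ is bounded as follows.

| Range of $(b,c)$ | $b=c=0$ | $b\ne0,\ c=0$ | $b=0,\ c\ne0$ | $bc\ne0$ |
|---|---|---|---|---|
| Sum is $\preccurlyeq$ | $R^{1/2}$ | $DY$ | $DY_0^2/Y$ | $D^2/M$ |

If $a=d=0$, then $bc\ne0$, and the product of the two $\Delta$'s sums to $\preccurlyeq R^{1/2}D^2/M\le D^2R^{1/2}$. So each $D$ contributes
$$\preccurlyeq LMR^{1/2}\big(R^{1/2}+D(Y+Y_0^2/Y)+D^2/M\big).$$
Summing over $D\le L$ proves the lemma. ∎

**Proof of Theorem 2.** By Lemma 5, it suffices to bound $\phi(\mathsf a(y))$ for $Y\ge Y_0\mathcal C^{-\eta}$.

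If $Y\ge R^{1/4}M^{-1/2}$, then (4.1) gives $|\phi(\mathsf a(y))|^2\preccurlyeq M^{1/2}R^{3/4}$.

If $Y<R^{1/4}M^{-1/2}$, we use (5.3) and Lemma 8 for each of the $O(1)$ pairs $(f,w)$. Since $Y_0^2/Y\le\mathcal C^{2\eta}Y$, the choice (5.1) gives
$$|\phi(\mathsf a(y))|^2\preccurlyeq\frac{MR}L+\mathcal C^{2\eta}MR^{1/2}Y+LR^{1/2}\ll\mathcal C^{2\eta}\Big(M^{1/2}R^{3/4}+C(\mathrm{Ad}\,\pi)^{1/2}R^{1/2}\Big).$$
As $\eta>0$ is arbitrary, Theorem 2 follows, and with it Theorem 1. ∎
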